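# Exponential ergodicity of rough fractional SDEs: a short proof of the Deya–Panloup–Tindel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deya, Panloup and Tindel proved that a dissipative elliptic equation driven by fractional Brownian motion with Hurst index $H\in(1/3,1/2)$ has a unique invariant distribution, and that its solutions converge to the stationary one in total variation at rate $t^{-1/8+\varepsilon}$. We give a short proof of this theorem, which also gives an exponential rate. We split the noise into independent loops, one for each unit of time, and a remainder. Given the remainder, the solution is a Markov chain, and a one-step Harris estimate applies.

## 1. Introduction

Fix $H\in(1/3,1/2)$ and let $(X_t)_{t\in\mathbb R}$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst index $H$. Consider the rough differential equation

$$dY_t=b(Y_t)\,dt+\sigma(Y_t)\,dX_t,\qquad t\ge0, \tag{1}$$

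under the following assumptions.

- **(H1)** The maps $b:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ are smooth. The derivative $Db$ is bounded, and so are $\sigma$ and all its derivatives.
- **(H2)** There are $C_1,C_2>0$ such that $\langle y,b(y)\rangle\le C_1-C_2|y|^2$ for all $y$.
- **(H3)** The matrix $\sigma(y)$ is invertible for every $y$.

Write $S_tX=X_{t+\cdot}-X_t$, and let $X^-$ and $X^+$ be the restrictions of $X$ to $(-\infty,0]$ and $[0,\infty)$. We use the notion of initial condition from [2, 8].

A *generalized initial condition* is the law $\mu_0$ of a pair $(Y_0,X^-)$. The future of the noise is drawn from its conditional law given $X^-$, so $Y_0$ and $X$ are conditionally independent given $X^-$. We call such a pair $(Y_0,X)$ *non-anticipating*. Its law is determined by $\mu_0$, and it can be realized as

$$Y_0=F(X^-,U), \tag{2}$$

where $F$ is measurable and $U$ is a uniform variable independent of $X$. We call $\mu_0$ *invariant* if $(Y_t,(S_tX)^-)$ has law $\mu_0$ for all $t\ge0$. In [2] the past $X^-$ is placed in a separable weighted Hölder space. This makes no difference, since the Borel σ-field of that space is generated by the evaluations.

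We write $\mathcal L$ for laws and $d_{TV}(\pi,\pi')=\sup_A|\pi(A)-\pi'(A)|$.

**Theorem.** *Assume (H1)–(H3).*

*(i) Almost surely, for every initial point, (1) has a unique global solution in Davie's sense.*

*(ii) There is a unique invariant distribution $\mu$. Its first marginal has moments of all orders.*

*(iii) Let $\bar Y$ be the solution started from $\mu$. There is $c>0$, and for every $r>0$ there is $C_r<\infty$, such that for every generalized initial condition and every $t\ge0$,*

$$d_{TV}\Big(\mathcal L\big((Y_{t+s})_{s\ge0}\big),\ \mathcal L\big((\bar Y_s)_{s\ge0}\big)\Big)\le C_r\big(1+\mathbb E|Y_0|^r\big)\exp\Big(-\frac{cr}{1+r}\,t\Big).$$

*In particular, the same bound holds for $d_{TV}(\mathcal L(Y_t),\mathcal L(\bar Y_0))$.*

### Previous results

For additive noise, Hairer [8] introduced a three-step coupling and obtained the rate $t^{-1/8+\varepsilon}$ for $H>1/4$, $H\neq1/2$. Fontbona and Panloup [4] extended it to $H>1/2$ when $\sigma^{-1}$ is a Jacobian matrix. Hairer and Pillai [10] proved uniqueness of the stationary solution for hypoelliptic rough equations, without a rate.

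The main theorem of Deya, Panloup and Tindel [2] consists of (i), (ii) and the bound $C_\varepsilon t^{-1/8+\varepsilon}$ in (iii) when $\mathbb E|Y_0|^r<\infty$ for some $r>0$. It assumes (H1)–(H3) and, in addition, that $\sigma^{-1}$ is bounded. To my knowledge, theirs is the only previous proof and the best previous rate under these assumptions.

Faster rates are known for additive noise under contractivity assumptions on $b$. Panloup and Richard [13] obtained a sub-exponential rate when the drift has no repulsive region. Li and Sieber [11] obtained an exponential rate when the repulsion is small. See [12] for a recent account.

### What is new

The Theorem contains the main theorem of [2], improves its rate to an exponential one, and drops the bound on $\sigma^{-1}$. The main contribution is the simpler proof.

The proof in [2] repeatedly tries to bring two solutions together, to keep them together against the memory of the noise, and to wait after each failure. It needs fractional calculus, a theory of rough equations in singular Hölder spaces, a function-valued hitting system and its inverse, and estimates on the noise conditioned on earlier failures. We need none of these. After a pathwise Lyapunov bound (Section 3), the argument has three steps.

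1. On each interval $[n,n+1]$ the noise is an independent loop plus a remainder. Given all the remainders, $(Y_n)$ is a Markov chain (Section 4).
2. Adding a loop to the noise can steer the solution to any point near the origin. Hence the transition probabilities of the chain overlap (Sections 5 and 6).
3. Each transition multiplies a weighted total variation norm by a random factor whose $L^2$ norm is less than one. The Cauchy–Schwarz inequality decouples these factors (Section 7).

The two solutions being compared share the remainders, which carry all the memory of the noise. This is why no memory has to be compensated.

Several ingredients are borrowed. The representation of fBm is due to Takenaka [16]; see also [1]. The decoupling inequality is a case of Finner's inequality [3]. The weighted norm comes from Hairer and Mattingly's proof of Harris' theorem [9]. Deriving overlap from a robust form of controllability is in the spirit of Shirikyan [15]. For Markov chains in random environments in general, see [7, 17]. We prove what we use of these ideas. The representation requires $H<1/2$, and we do not address the extension to $H>1/2$ that [2] mentions without a detailed proof.

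## 2. Standard tools

Fix $\alpha\in(1/3,H)$. Write $x_{st}=x_t-x_s$ and $\|A\|_\beta=\sup_{s<t}|A_{st}|/|t-s|^\beta$. For an $\alpha$-Hölder rough path $\mathbf x=(x,x^{(2)})$ on $[0,1]$, put $\|\mathbf x\|=\|x\|_\alpha+\|x^{(2)}\|_{2\alpha}$. The rough path distance is $\|\mathbf x-\mathbf x'\|$.

A solution of $dy=b(y)dt+\sigma(y)d\mathbf x$ in Davie's sense is an $\alpha$-Hölder path such that, for some $\beta>1$,

$$y_{st}=b(y_s)(t-s)+\sigma(y_s)x_{st}+(D\sigma\,\sigma)(y_s)x^{(2)}_{st}+O(|t-s|^\beta).$$

We quote three textbook facts from rough path theory.

**(T1) The rough integral** [5, Theorem 4.10]. Let $\varphi,\varphi'$ be $\alpha$-Hölder and suppose that $R_{st}=\varphi_{st}-\varphi'_sx_{st}$ satisfies $\|R\|_{2\alpha}<\infty$. Then $\int\varphi\,d\mathbf x$ exists and

$$\Big|\int_s^t\varphi\,d\mathbf x-\varphi_sx_{st}-\varphi'_sx^{(2)}_{st}\Big|\le C\|\mathbf x\|\big(\|R\|_{2\alpha}+\|\varphi'\|_\alpha\big)|t-s|^{3\alpha}.$$

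Since $3\alpha>1$, Davie solutions are therefore exactly the solutions of the integral equation, with $\varphi=\sigma(y)$ and $\varphi'=(D\sigma\,\sigma)(y)$.

**(T2) Bounded coefficients** [5, Chapter 8]. If $b$, $\sigma$ and all their derivatives are bounded, there is a unique solution. The map $(y_0,\mathbf x)\mapsto y\in C([0,1];\mathbb R^d)$ is Lipschitz on bounded sets. (Time is treated as an extra coordinate of the driver.)

**(T3) The fractional rough path** [6, Chapter 15]. On a compact interval, the piecewise linear interpolations of $X$, with their iterated integrals, converge in rough path distance to a limit $\mathbf X$. The convergence holds in probability as the mesh tends to zero, and almost surely along dyadic partitions. On $[0,1]$, the norm $\|\mathbf X\|$ has moments of all orders, and $\mathbb P(\|\mathbf X\|<\varepsilon)>0$ for every $\varepsilon>0$.

The last assertion follows from the Gaussian support theorem [6, Theorem 15.60], which is also used in [2].

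Let $\Omega$ be the Borel set of continuous paths $x:[0,1]\to\mathbb R^d$ with $x_0=0$ whose dyadic interpolations converge in rough path distance. We call the limit $\mathbf x$ the lift of $x$ and write $\|x\|_*=\|\mathbf x\|$. A *loop* is a path that starts and ends at $0$.

Let $\mathcal H$ be the space of absolutely continuous paths $h:[0,1]\to\mathbb R^d$ with $h_0=0$ and $\|h\|_{\mathcal H}=\|\dot h\|_{L^2}<\infty$. For piecewise linear $x$ and $h$,

$$(x+h)^{(2)}_{st}=x^{(2)}_{st}+\int_s^t\big(x_{su}\otimes\dot h_u+\dot h_u\otimes x_{ut}+h_{su}\otimes\dot h_u\big)\,du.$$

By Cauchy–Schwarz, the right side is Lipschitz in $(\mathbf x,h)$ on bounded sets, for the norm $\|\cdot\|_{2\alpha}$. Since the dyadic interpolations of any $h\in\mathcal H$ converge in $\mathcal H$, we obtain the following.

**(T4) Translation.** We have $\Omega+\mathcal H=\Omega$, and the lift of $x+h$ is a Lipschitz function of $(\mathbf x,h)$ on bounded sets.

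Below, $D_\rho$ is the closed ball of radius $\rho$ about $0$ in $\mathbb R^d$, and $|A|$ is the Lebesgue measure of a set $A$. Constants $C$ depend only on $d,b,\sigma,H,\alpha$.

## 3. A pathwise estimate

A bound of the following type is proved in [2] by discretization; see also [14] for non-explosion. Here is a direct proof.

**Lemma 1.** *Let $\lambda=C_2/4$. For every $y_0$ and $\mathbf x$ there is a unique solution on $[0,1]$, and*

$$|y_t|\le e^{-\lambda t}|y_0|+C(1+\|\mathbf x\|)^3,\qquad 0\le t\le1. \tag{3}$$

*The solution is a Lipschitz function of $(y_0,\mathbf x)$ on bounded sets.*

*Proof.* We first prove (3) for any solution defined on $[0,t]$. Let $\varepsilon\in(0,1)$ be a small constant. Cut $[0,t]$ into

$$N=\big\lceil\big((1+\|\mathbf x\|)/\varepsilon\big)^{1/\alpha}\big\rceil$$

intervals of length $\tau=t/N$. Take one of them and rescale it to $[0,1]$, keeping the same letters. The equation becomes $dy=\tau b(y)\,ds+\sigma(y)\,d\mathbf x$, where now $\tau\le\varepsilon$ and $\|\mathbf x\|\le\varepsilon$.

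Put $Q_{su}=y_{su}-\sigma(y_s)x_{su}$ and $q=1+\|Q\|_{2\alpha}<\infty$. With constants independent of $\varepsilon$, we have $\|y\|_\alpha\le Cq$ and hence $\|(D\sigma\,\sigma)(y)\|_\alpha\le Cq$. Comparing $\sigma(y_u)$ with $\sigma(y_s+\sigma(y_s)x_{su})$ gives

$$|\sigma(y_u)-\sigma(y_s)-(D\sigma\,\sigma)(y_s)x_{su}|\le C|Q_{su}|+C|x_{su}|^2\le Cq|u-s|^{2\alpha}.$$

Also $\tau|b(y_s)-b(y_0)|\le C\varepsilon q$. The equation and (T1) now give

$$|Q_{su}-\tau b(y_0)(u-s)|\le C\varepsilon q\,|u-s|^{2\alpha}. \tag{4}$$

Thus $q\le1+\tau|b(y_0)|+C\varepsilon q$. For small $\varepsilon$ this yields $q\le C(1+\tau|y_0|)$, and (4) then gives

$$|y_1-y_0-\tau b(y_0)|\le C\varepsilon(1+\tau|y_0|).$$

By (H1) and (H2), for small $\varepsilon$,

$$|y_0+\tau b(y_0)|^2\le(1-2C_2\tau+C\tau^2)|y_0|^2+C\le(1-C_2\tau/2)^2|y_0|^2+C.$$

Fixing $\varepsilon$ small enough, we conclude that $|y_1|\le e^{-\lambda\tau}|y_0|+C$. Return to the original time scale and iterate over the $N$ intervals. This gives $|y_t|\le e^{-\lambda t}|y_0|+CN$, which implies (3) because $1/\alpha<3$.

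Now let $(y_0,\mathbf x)$ range over a bounded set. Cut $b$ off smoothly outside a ball whose radius exceeds the right side of (3) on this set. By (3), solutions of the original and truncated equations never reach the boundary of this ball. The two equations therefore have the same solutions, and (T2) gives the remaining claims. ∎

Applying Lemma 1 on successive unit intervals proves part (i) of the Theorem. By (T3), the lift of $X$ on an interval is almost surely a function of the increments of $X$ on that interval, and it commutes with time shifts. So if $(Y_0,X)$ is non-anticipating, then by (2) so is $(Y_t,S_tX)$, and $Y_{t+\cdot}$ is the solution started from this pair.

For $x\in\Omega$, let $\Phi(y,x)$ be the value at time $1$ of the solution started at $y$ and driven by the lift of $x$. When $x$ is Lipschitz, this is the classical ODE solution.

## 4. Splitting the noise

On the half-plane $\Delta=\{(u,v)\in\mathbb R^2:u<v\}$ consider the measure

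$$m(du,dv)=H(1-2H)(v-u)^{2H-2}\,du\,dv.$$

Let $W$ be an $\mathbb R^d$-valued Gaussian white noise on $\Delta$ with intensity $m$, and let $\chi_t(u,v)=\mathbf 1_{\{u<t<v\}}$. For $s<t$,

$$\int(\chi_t-\chi_s)^2\,dm=2H(1-2H)\int_s^t\!\!\int_t^\infty(v-u)^{2H-2}\,dv\,du=(t-s)^{2H}.$$

We may therefore realize the fBm as

$$X_t=\int(\chi_t-\chi_0)\,dW.$$

We take the variable $U$ in (2) independent of $W$.

For integers $n\ge0$, let $\Delta_n=\{n<u<v<n+1\}$. For $t\in[0,1]$, split the increment $X^n_t=X_{n+t}-X_n$ as

$$X^n_t=B^n_t+Z^n_t,\qquad B^n_t=\int_{\Delta_n}\chi_{n+t}\,dW,\qquad Z^n_t=\int_{\Delta\setminus\Delta_n}(\chi_{n+t}-\chi_n)\,dW.$$

The increments of these Gaussian processes have variances no larger than those of $X$, so we can choose continuous versions. By translation invariance, all the pairs $(B^n,Z^n)$ have the same law. Write $(B,Z)=(B^0,Z^0)$.

Let $\mathcal G$ be the completed σ-field generated by $U$ and by the restriction of $W$ to the complement of $\bigcup_{n\ge0}\Delta_n$. Finally, let

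$$\Omega_0=\Big\{x\in\Omega:\ \inf_{h\in\mathcal H}\|x+h\|_*=0\Big\}.$$

**Lemma 2.**

*(a) The $B^n$ are i.i.d. loops, independent of $\mathcal G$. The past $X^-$ and all the $Z^n$ are $\mathcal G$-measurable.*

*(b) For every loop $h\in\mathcal H$ and every Borel set $E$ of paths,*

$$\mathbb P(B+h\in E)\le e^{C\|h\|_{\mathcal H}^2}\,\mathbb P(B\in E)^{1/2}.$$

*(c) For every measurable function $\Lambda\ge0$ and every $n$,*

$$\mathbb E\prod_{k=0}^{n-1}\Lambda(Z^k)\le\big(\mathbb E\,\Lambda(Z)^2\big)^{n/2}.$$

*(d) Almost surely, $Z+B\in\Omega_0$.*

*Proof.* (a) The triangles $\Delta_n$ are disjoint, and $\chi_t$ vanishes on $\Delta_n$ unless $n<t<n+1$. All the claims follow, because white noise is independent on disjoint sets.

(b) Define

$$\psi(u,v)=\mathbf 1_{\Delta_0}(u,v)\,\frac{(\dot h_u-\dot h_v)(v-u)^{2-2H}}{H(1-2H)}.$$

Then $\|\psi\|_{L^2(m)}\le C\|h\|_{\mathcal H}$. Since $h_1=0$,

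$$\int\chi_t\,\psi\,dm=\int_0^t\!\!\int_t^1(\dot h_u-\dot h_v)\,dv\,du=(1-t)h_t+th_t=h_t.$$

So shifting $W$ by $\psi\,dm$ shifts $B$ by $h$. By the Cameron–Martin formula and Cauchy–Schwarz,

$$\mathbb P(B+h\in E)=\mathbb E\Big[\mathbf 1_E(B)\,e^{\int\langle\psi,dW\rangle-\frac12\|\psi\|^2}\Big]\le\mathbb P(B\in E)^{1/2}\,e^{\frac12\|\psi\|^2}.$$

(c) Cut $\mathbb R$ into intervals at the points $0,1,\dots,n$. Partition $\Delta$ into finitely many cells according to which intervals contain $u$ and $v$. The restrictions of $W$ to the cells are independent. For $t\in[0,1]$, the function $\chi_{k+t}-\chi_k$ vanishes unless $u$ or $v$ lies in $[k,k+1]$. Hence each cell affects at most two of the factors $F_k=\Lambda(Z^k)$.

Let $\mathbb E'$ denote integration over the noise in one cell. Since at most two factors depend on that noise, Cauchy–Schwarz gives

$$\mathbb E'\prod_kF_k\le\prod_k(\mathbb E'F_k^2)^{1/2}.$$

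The new factors have the same $L^2$ norms as the old ones, and each remaining cell still affects at most two of them. Integrating out the cells one at a time proves (c).

(d) Let $E_\varepsilon=\{x\in\Omega:\inf_{h\in\mathcal H}\|x+h\|_*<\varepsilon\}$. By (T4) and the separability of $\mathcal H$, this set is Borel. It is invariant under translation by $\mathcal H$, and $\mathbb P(X^0\in E_\varepsilon)>0$ by (T3).

Choose an orthonormal basis $(\psi_j)$ of $L^2(m;\mathbb R^d)$ consisting of continuous functions with compact support in $\Delta$. The variables $\xi_j=\int\langle\psi_j,dW\rangle$ are independent. The paths $h^j_t=\int(\chi_t-\chi_0)\psi_j\,dm$ are Lipschitz, and $X^0_t=\sum_j\xi_jh^j_t$ in $L^2$ for each $t$. For every $N$, translation invariance gives

$$\{X^0\in E_\varepsilon\}=\Big\{X^0-\sum_{j\le N}\xi_jh^j\in E_\varepsilon\Big\}.$$

Up to a null set, the right side depends only on $(\xi_j)_{j>N}$. By Kolmogorov's zero–one law the event has probability one. Let $\varepsilon\downarrow0$ along a sequence. ∎

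## 5. Steering with a prescribed endpoint of the control

Adding a loop does not change the endpoint of the driving path. We therefore need to steer the equation by controls whose endpoint is prescribed. Dissipativity makes this possible.

**Lemma 3.** *For all $a,\zeta\in\mathbb R^d$ there are $\rho>0$ and a Lipschitz map $D_\rho\ni p\mapsto g^p\in\mathcal H$ such that*

$$g^p_1=\zeta\qquad\text{and}\qquad\Phi(a,g^p)=p.$$

*Proof.* A Lipschitz path $\gamma$ solves the equation driven by the control

$$G(\gamma)_t=\int_0^t\sigma(\gamma_s)^{-1}\big(\dot\gamma_s-b(\gamma_s)\big)\,ds.$$

With $f=\sigma^{-1}b$, the terminal value of this control is

$$I(\gamma)=\int_\gamma\sigma^{-1}\,dy-\int f(\gamma_s)\,ds.$$

The functional $I$ is additive under concatenation of paths. We need paths of duration $1$ from $a$ to $p$ with $I=\zeta$. Put $\tau=1/(d+3)$, and let $\mathcal C$ be the vector space of Lipschitz loops $[0,\tau]\to\mathbb R^d$.

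*Step 1: $I(\mathcal C)$ is dense in $\mathbb R^d$.* The line integrals $\int_\gamma\sigma^{-1}dy$, $\gamma\in\mathcal C$, do not depend on the speed of $\gamma$. They form a subgroup of $\mathbb R^d$, because loops can be concatenated and reversed. This subgroup is connected, because $\gamma$ can be shrunk to $0$ through the loops $s\gamma$. Its closure $V$ is a closed connected subgroup of $\mathbb R^d$, hence a linear subspace.

Take $\gamma\in\mathcal C$, finitely many points $y_j\in\mathbb R^d$, and weights $w_j\ge0$ with sum $1$. Build a loop in $\mathcal C$ as follows. First run through $\gamma$. Then, for each $j$, go from $0$ to $y_j$ along a segment, rest there for time $(1-\varepsilon)\tau w_j$, and return along the same segment. Perform all the motion in total time $\varepsilon\tau$.

The line integrals along the segments cancel. As $\varepsilon\to0$, the value of $I$ on this loop therefore tends to $\int_\gamma\sigma^{-1}dy-\tau\sum_jw_jf(y_j)$. So the closure of $I(\mathcal C)$ contains the convex set

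$$V-\tau\operatorname{conv}f(\mathbb R^d).$$

Suppose this convex set is not dense. Then $\langle\ell,\cdot\rangle$ is bounded above on it for some unit vector $\ell$. Consequently $\ell\perp V$, and $\langle\ell,f\rangle$ is bounded below.

Since $\ell\perp V$, the vector field $(\sigma^{-1})^{\top}\ell$ has zero circulation along every loop. It is therefore a gradient $\nabla\phi$, and $|\nabla\phi|\ge1/\|\sigma\|_\infty$. As $\phi$ has no critical point, its maximum over $D_R$ is attained at a point $y$ with $|y|=R$ and $\nabla\phi(y)=|\nabla\phi(y)|\,y/R$. For large $R$, (H2) gives

$$\langle\ell,f(y)\rangle=\langle\nabla\phi(y),b(y)\rangle\le\frac{C_1-C_2R^2}{R\,\|\sigma\|_\infty}.$$

The right side tends to $-\infty$ as $R\to\infty$, a contradiction.

*Step 2: a local inverse.* The vectors $\frac{d}{ds}I(s\gamma)$, with $s\in\mathbb R$ and $\gamma\in\mathcal C$, span $\mathbb R^d$. Otherwise $I(\mathcal C)$ would lie in an affine hyperplane through $I(0)$, contrary to Step 1. So there are $\gamma^1,\dots,\gamma^d\in\mathcal C$ such that the smooth map

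$$J(s_1,\dots,s_d)=\sum_{i=1}^dI(s_i\gamma^i)$$

has an invertible derivative at some point. Hence $J$ has a smooth right inverse $J^{-1}$ on a nonempty open set $O\subset\mathbb R^d$.

*Step 3: concatenation.* Let $[y,y']$ denote the segment from $y$ to $y'$, run at constant speed in time $\tau$. By Step 1, we can choose $\gamma^0\in\mathcal C$ such that

$$q(p)=\zeta-I([a,0])-I(\gamma^0)-I([0,p])$$

belongs to $O$ for $p=0$, and hence for all $p$ in some ball $D_\rho$. Put $s(p)=J^{-1}(q(p))$, and let $\Gamma^p$ be the concatenation of the $d+3$ paths

$$[a,0],\quad\gamma^0,\quad s_1(p)\gamma^1,\ \dots,\ s_d(p)\gamma^d,\quad[0,p].$$

This path goes from $a$ to $p$ in time $1$, and $I(\Gamma^p)=\zeta$. Both $\Gamma^p$ and its time derivative are Lipschitz functions of $p$ with values in $L^\infty$. So $g^p=G(\Gamma^p)$ has the required properties. ∎

## 6. The transition probabilities overlap

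Call a path $z$ *typical* if $z+B\in\Omega_0$ almost surely and $\mathbb E\|z+B\|_*^3<\infty$. By Lemma 2(a), Lemma 2(d), (T3) and Fubini's theorem, every $Z^n$ is almost surely typical. For typical $z$, define a Markov kernel on $\mathbb R^d$ by

$$P_z(y,A)=\mathbb P\big(\Phi(y,z+B)\in A\big).$$

Its overlap on $D_R$ is

$$\omega_R(z)=1-\sup_{y,y'\in D_R}d_{TV}\big(P_z(y,\cdot),P_z(y',\cdot)\big).$$

This is a measurable function of $z$. Indeed, $\Phi$ is continuous in $y$, so the supremum can be computed with countably many points and countably many continuous test functions.

**Lemma 4.** *For every typical $z$ and every $R>0$, we have $\omega_R(z)>0$.*

We will not need any quantitative lower bound.

*Proof.* Fix $a\in\mathbb R^d$, and take $\rho$ and $g^p$ from Lemma 3 with $\zeta=z_1$. For $y\in\mathbb R^d$ and $w\in\Omega$, consider the map

$$\Psi:D_\rho\to\mathbb R^d,\qquad\Psi(p)=\Phi(y,w+g^p).$$

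It is the identity when $y=a$ and $w=0$. By Lemma 1 and (T4), there are $\varepsilon,L>0$ with the following property: whenever $|y-a|<\varepsilon$ and $\|w\|_*<\varepsilon$, the map $\Psi$ is $L$-Lipschitz and $|\Psi(p)-p|\le\rho/2$ on $D_\rho$.

For such $y,w$ and any $q\in D_{\rho/2}$, the map $p\mapsto q+p-\Psi(p)$ sends $D_\rho$ into itself. By Brouwer's theorem it has a fixed point. Thus the image of $\Psi$ contains $D_{\rho/2}$. An $L$-Lipschitz map multiplies volumes by at most $L^d$, so for every Borel set $A\subset D_{\rho/2}$,

$$|A|\le L^d\,\big|\{p\in D_\rho:\Phi(y,w+g^p)\in A\}\big|. \tag{5}$$

Next we make the noise small by a deterministic shift. In the definition of $\Omega_0$, the infimum may be restricted to those $h$ with $h_1=-x_1$. Indeed, if $w=x+h$ has small norm $\|w\|_*$, then $w_1$ is small, and by (T4) the loop $t\mapsto w_t-tw_1$ also has small norm. Now $z+B\in\Omega_0$ almost surely, and this path ends at $z_1$. Since $\{h\in\mathcal H:h_1=-z_1\}$ is separable, it contains a deterministic $h$ such that

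$$\kappa_0:=\mathbb P\big(\|z+B+h\|_*<\varepsilon\big)>0.$$

On this event apply (5) with $w=z+B+h$, and take expectations. For $|y-a|<\varepsilon$ we get

$$\kappa_0|A|\le L^d\int_{D_\rho}\mathbb P\big(\Phi(y,z+B+h+g^p)\in A\big)\,dp.$$

The paths $h+g^p$ are loops, and they are bounded in $\mathcal H$. By Lemma 2(b), the integrand is at most a constant times $P_z(y,A)^{1/2}$. So there is $\kappa>0$ such that

$$P_z(y,A)\ge\kappa|A|^2\qquad\text{for all Borel }A\subset D_{\rho/2}, \tag{6}$$

whenever $|y-a|<\varepsilon$.

Cover $D_R$ by finitely many such neighbourhoods and take the smallest $\kappa$ and $\rho$. Then (6) holds for all $y\in D_R$. For any Borel set $E\subset\mathbb R^d$, either $E$ or $E^c$ contains at least half of the volume of $D_{\rho/2}$. Hence, for $y,y'\in D_R$,

$$P_z(y,E)-P_z(y',E)=1-P_z(y,E^c)-P_z(y',E)\le1-\tfrac14\kappa|D_{\rho/2}|^2.\qquad∎$$

## 7. Exponential loss of memory

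**Proposition 5.** *There is $c>0$ with the following property. If $Y$ and $Y'$ are solutions started from any two generalized initial conditions, then for all integers $n\ge0$ and all $M>0$,*

$$d_{TV}\Big(\mathcal L\big(Y_n,(S_nX)^+\big),\ \mathcal L\big(Y'_n,(S_nX)^+\big)\Big)\le(1+M)e^{-cn}+\mathbb P(|Y_0|>M)+\mathbb P(|Y'_0|>M). \tag{7}$$

*Proof.* *Step 1: one transition.* Put $\theta=1-e^{-\lambda}$ and $K(z)=C\,\mathbb E(1+\|z+B\|_*)^3$, with $C$ as in (3). By Lemma 1,

$$\int|y'|\,P_z(y,dy')\le(1-\theta)|y|+K(z).$$

By (T3) and Jensen's inequality, $\mathbb EK(Z)^2<\infty$. Fix $R>2\,\mathbb EK(Z)/\theta$.

For $\eta\in(0,1]$ and a signed measure $\pi$ on $\mathbb R^d$, let $\|\pi\|_\eta=\int(1+\eta|y|)\,|\pi|(dy)$. Define the positive function

$$\Lambda_\eta(z)=1+\eta K(z)-\frac{\min\{2\omega_R(z),\ \eta\theta R\}}{2+\eta R}.$$

For $y,y'\in\mathbb R^d$ and $s=|y|+|y'|$, we have

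$$\begin{aligned}\|P_z(y,\cdot)-P_z(y',\cdot)\|_\eta&\le2-2\omega_R(z)\mathbf 1_{\{s\le R\}}+\eta(1-\theta)s+2\eta K(z)\\&\le\Lambda_\eta(z)\,(2+\eta s).\end{aligned}$$

To check the second inequality, divide by $2+\eta s$. If $s\le R$, use $\frac{2\omega_R}{2+\eta s}\ge\frac{2\omega_R}{2+\eta R}$. If $s>R$, use $\frac{\eta\theta s}{2+\eta s}\ge\frac{\eta\theta R}{2+\eta R}$.

A nonzero signed measure $\pi=\pi^+-\pi^-$ of total mass zero can be written as

$$\pi=\frac1{\pi^+(\mathbb R^d)}\iint(\delta_y-\delta_{y'})\,\pi^+(dy)\,\pi^-(dy').$$

Integrating the previous bound gives

$$\|\pi P_z\|_\eta\le\Lambda_\eta(z)\,\|\pi\|_\eta. \tag{8}$$

*Step 2: choice of $\eta$.* By Lemma 4, $\omega_R(Z)>0$ almost surely. Therefore, almost surely,

$$\frac{\Lambda_\eta(Z)^2-1}{\eta}\longrightarrow2K(Z)-\theta R\qquad\text{as }\eta\downarrow0.$$

Since $|\Lambda_\eta-1|\le\eta(K+R)$, the left side is dominated by the integrable variable $(2+K(Z)+R)^2$. The limit has negative expectation by the choice of $R$. We can thus fix $\eta\in(0,1]$ and $c>0$ such that $\mathbb E\Lambda_\eta(Z)^2\le e^{-2c}$. Lemma 2(c) gives

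$$\mathbb E\prod_{k=0}^{n-1}\Lambda_\eta(Z^k)\le e^{-cn}. \tag{9}$$

*Step 3: conditioning.* Realize both initial conditions as in (2), with the same $X$ and $U$. Then $Y_0$ and $Y'_0$ are $\mathcal G$-measurable, and

$$Y_{k+1}=\Phi(Y_k,Z^k+B^k).$$

By Lemma 2(a), the conditional law of $Y_n$ given $\mathcal G$ is $\delta_{Y_0}P_{Z^0}\cdots P_{Z^{n-1}}$, and similarly for $Y'_n$. On the event $\{|Y_0|\le M,\ |Y'_0|\le M\}$, inequality (8) bounds the total variation distance between these two conditional laws by

$$\tfrac12\|\delta_{Y_0}-\delta_{Y'_0}\|_\eta\prod_{k<n}\Lambda_\eta(Z^k)\le(1+M)\prod_{k<n}\Lambda_\eta(Z^k).$$

Given $\mathcal G$, the future noise $(S_nX)^+$ is a function of $(B^k)_{k\ge n}$. It is therefore conditionally independent of $(Y_n,Y'_n)$. So the same bound holds for the conditional laws of the two pairs in (7). Off the event above, bound the distance by $1$. Taking expectations and using (9) proves (7). ∎

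## 8. Proof of the Theorem

Part (i) was proved in Section 3.

For a solution $Y$, let $\nu_t$ be the law of $(Y_t,S_tX)$ on $\mathbb R^d\times C(\mathbb R;\mathbb R^d)$, whose points we denote by $(y,x)$. For integers $k\ge0$, let $\mathcal F_k$ be the σ-field generated by $y$ and by the restriction of $x$ to $[-k,\infty)$. These σ-fields increase and together generate the Borel σ-field.

Let $t\ge k$ and $n=\lfloor t\rfloor-k$. Both $Y_t$ and the restriction of $S_tX$ to $[-k,\infty)$ are functions of $(Y_n,(S_nX)^+)$. For any two solutions, Proposition 5 therefore gives

$$\sup_{A\in\mathcal F_k}|\nu_t(A)-\nu'_t(A)|\le(1+M)e^{-c(\lfloor t\rfloor-k)}+\mathbb P(|Y_0|>M)+\mathbb P(|Y'_0|>M). \tag{10}$$

**Uniqueness.** If both initial conditions are invariant, then $\nu_t$ and $\nu'_t$ do not depend on $t$. Let $t\to\infty$ and then $M\to\infty$ in (10). The two laws agree on every $\mathcal F_k$, so they are equal.

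**Existence.** Take $Y_0=0$. Iterating (3) gives

$$|Y_t|\le C\sum_{0\le j\le t}e^{-\lambda(t-j)}(1+\|X^j\|_*)^3.$$

By (T3) and Minkowski's inequality,

$$\sup_{t\ge0}\mathbb E|Y_t|^p<\infty\qquad\text{for every }p\ge1. \tag{11}$$

Apply (10) to $Y$ and to the solution started from $(Y_s,S_sX)$, for which $\nu'_t=\nu_{t+s}$. By (11), the last term of (10) tends to zero as $M\to\infty$, uniformly in $s$. Hence $(\nu_t)$ is Cauchy in total variation on each $\mathcal F_k$ as $t\to\infty$. The limits are consistent. By Kolmogorov's extension theorem they define a probability measure $\nu$, whose second marginal is the law of $X$.

We check that $\nu$ is non-anticipating. For a bounded measurable function $g(x)$, put $\tilde g(X)=\mathbb E[g(X)\mid X^-]$. The required property is that

$$\int\varphi(y)g(x)\,d\nu=\int\varphi(y)\tilde g(x)\,d\nu \tag{12}$$

for all bounded measurable $\varphi$ and $g$. Each $\nu_t$ satisfies (12). The functions $g$ and $\tilde g$ can be approximated in $L^1(\mathcal L(X))$ by bounded functions of $x|_{[-k,\infty)}$. The resulting errors in (12) are uniform in $t$, because $\nu$ and all the $\nu_t$ have the same second marginal. So (12) passes to the limit.

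We next check invariance. Let $T_s$ send $(y,x)$ to the pair formed by the solution at time $s$ and $S_sx$. It is defined for all $y$ and almost every $x$. It maps $\nu_t$ to $\nu_{t+s}$, and $T_s^{-1}\mathcal F_k\subset\mathcal F_k$. For $A\in\mathcal F_k$ we get

$$\nu(T_s^{-1}A)=\lim_{t\to\infty}\nu_t(T_s^{-1}A)=\lim_{t\to\infty}\nu_{t+s}(A)=\nu(A).$$

Thus $T_s$ preserves $\nu$ for every $s\ge0$, and the law $\mu$ of $(y,x^-)$ under $\nu$ is an invariant distribution. By (11) and Fatou's lemma, its first marginal has moments of all orders. This proves (ii).

**Rate.** Let $n=\lfloor t\rfloor$. The whole path $(Y_{t+s})_{s\ge0}$ is a measurable function of $(Y_n,(S_nX)^+)$. Apply Proposition 5 with $Y'=\bar Y$ and $M=e^{cn/(1+r)}$. By the stationarity of $\bar Y$ and Markov's inequality,

$$d_{TV}\Big(\mathcal L\big((Y_{t+s})_{s\ge0}\big),\ \mathcal L\big((\bar Y_s)_{s\ge0}\big)\Big)\le\big(2+\mathbb E|Y_0|^r+\mathbb E|\bar Y_0|^r\big)\,e^{-crn/(1+r)}.$$

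Since $n\ge t-1$ and $\mathbb E|\bar Y_0|^r<\infty$, this proves (iii). ∎
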